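\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\OptP}{\mathrm{OptP}}
\newcommand{\FPNP}{\FP^{\NP}}
\newcommand{\FPpar}{\FP^{\NP}_{\parallel}}
\newcommand{\FPlog}{\FP^{\NP[\log]}}
\newcommand{\FPone}{\FP^{\NP[1]}}
\newcommand{\THETA}{\Theta_2^{\PP}}
\newcommand{\DELTA}{\Delta_2^{\PP}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Optimum}{\textsc{Optimum}}
\newcommand{\Unary}{\textsc{Optimum}_1}
\newcommand{\Residue}{\textsc{Residue}}
\newcommand{\Exact}{\textsc{Exact}}
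\newcommand{\Check}{\textsc{Check}}
\newcommand{\Gf}{\Gamma^{\mathrm f}}
\newcommand{\Gp}{\Gamma^{\mathrm p}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\uncut}{uncut}
\DeclareMathOperator{\lex}{lex}
\newcommand{\problem}[4]{\begin{quote}#1\\ \emph{Instance:} #2\\ \emph{#3:} #4\end{quote}}

\title{Complexity of Computing the Optimum\\ of Valued Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many optimization problems are valued constraint satisfaction problems. It is
known for which constraint languages their optimum can be computed in
polynomial time, and that all other languages are NP-hard. It has not been known
how hard those other languages are in the sense of Krentel (1988), and in
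particular which of them are OptP-complete. We answer this question for all
finite languages over all finite domains. With weights in binary, the optimum is
computable in polynomial time, or it is complete for polynomial time with one NP
query, with parallel NP queries, or with adaptive NP queries. All four cases
occur, and it is decidable which one applies. We also classify unary weights and
the associated decision problems. The proofs extend to valued languages the
weak base reductions of Creignou, Olive and Schmidt (2023).
\end{abstract}

\section{Introduction}

Optimization problems often combine hard constraints with costs. In diagnosis
one looks for a cheapest set of faults that explains an observation. In decoding
one looks for a lightest error with a given syndrome. In a graphical model one
looks for a configuration of least energy. Asking whether the cost can be kept
below a bound gives a problem in $\NP$, but the quantity of interest is usually
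the optimum itself.

\smallskip

Krentel \cite{Krentel} showed that problems with equivalent decision versions
can differ in the complexity of their optimum. The length of a shortest
travelling salesperson tour is $\OptP$-complete, which means that it is as hard
as any function computable in polynomial time with an $\NP$ oracle. The size of
a largest clique needs only logarithmically many queries, and bin packing needs
fewer still. Gasarch, Krentel and Rappoport \cite{GKR} gave many more examples,
and put forward completeness for $\OptP$ and its bounded versions as the normal
behavior of $\NP$-complete problems. This raises the question of what makes a
problem behave normally, and what else can happen.

\smallskip

Constraint languages allow such a question to be asked of a whole class of
problems at once. For Boolean relations, Reith and Vollmer \cite{RV} proved that
finding the lexicographically smallest model is polynomial or $\OptP$-complete.
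Creignou, Olive and Schmidt \cite{COS}, extending \cite{CPW}, proved that
deciding whether an atom is true in a model of minimum cardinality is polynomial
or $\THETA$-complete. Their method is to build reductions directly from a
\emph{weak base} \cite{SS}, to control the weight of every auxiliary variable,
and to simulate constants by heavily weighted global variables.

\smallskip

The general setting for optimization with a fixed language is the \emph{valued
constraint satisfaction problem}, which allows any finite domain and any mixture
of hard and soft constraints. Its tractable languages are known, by the work of
Kozik and Ochremiak \cite{KO} and of Kolmogorov, Krokhin and Rol\'inek
\cite{KKR}, together with the CSP dichotomy of Bulatov \cite{Bulatov} and Zhuk
\cite{Zhuk}. When all costs are finite, Thapper and \v{Z}ivn\'y \cite{TZ} showed
that every hard language simulates Max-Cut, and $\OptP$-completeness follows.
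For general languages the known hardness proof simulates an ordinary CSP. It
therefore extracts a single bit from the optimum. To our knowledge, the exact
complexity of the hard languages has remained open.

\smallskip

Our main contribution is to determine it for every finite language. There are
exactly four cases. The central step is an alternative: either a language
simulates weighted Max-Cut, or its optimum is computed by one round of parallel
$\NP$ queries followed by a linear program. So a language that is not
$\OptP$-complete never needs adaptive queries. As an application we show that
checking whether a given solution is optimal is always in $\PP$ or
$\coNP$-complete.

\section{Preliminaries}

\paragraph{Valued constraints.}
A \emph{cost function} on a finite set $D$ is a map
$\varphi\colon D^r\to\mathbb N\cup\{\infty\}$. Rational costs reduce to this
case by scaling and shifting. We put
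$\dom\varphi=\{\bar d:\varphi(\bar d)<\infty\}$, and we identify a relation with
the cost function that is $0$ on it and $\infty$ elsewhere. A \emph{language}
$\Gamma$ is a finite set of cost functions on $D$, and
$\Feas(\Gamma)=\{\dom\varphi:\varphi\in\Gamma\}$.

A \emph{$\Gamma$-instance} $I$ consists of variables and of constraints
$\gamma=(w,\varphi,\bar v)$, where $w\in\mathbb N$ is a weight,
$\varphi\in\Gamma$, and $\bar v$ is a tuple of variables. The cost of an
assignment $s$ is $\sum_\gamma w\,\varphi(s(\bar v))$, with
$0\cdot\infty=\infty$. A \emph{solution} is an assignment of finite cost, and
$I$ is \emph{feasible} if it has one. We write $\opt(I)$ for the minimum cost
and $\Opt(I)$ for the set of solutions attaining it. We write $I+I'$ for a
disjoint union, and $NI$ for $I$ with all weights multiplied by $N$.

Let $I$ be feasible, and let $D_v(I)$ be the set of values that the variable $v$
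takes in solutions. Consider distributions $\alpha_v$ on $D_v(I)$, one for each
variable, and distributions $\mu_\gamma$ on $\dom\varphi$, one for each
constraint, such that the $i$-th marginal of $\mu_\gamma$ is $\alpha_{v_i}$. We
denote by $\lp(I)$ the minimum of
$\sum_\gamma w\,\mathbb E_{\mu_\gamma}[\varphi]$ over all such choices. Once the
sets $D_v(I)$ are known, this is a linear program of polynomial size.

\paragraph{Polymorphisms.}
A \emph{polymorphism} of $\Gamma$ is an operation on $D$ that, applied
coordinatewise, preserves every relation of $\Feas(\Gamma)$. An $m$-ary
\emph{fractional polymorphism} is a distribution $\omega$ on $m$-ary
polymorphisms such that
\begin{equation}\label{eq:fpol}
\mathbb E_{f\sim\omega}\,\varphi(f(\bar d^1,\dots,\bar d^m))\le
\frac1m\sum_{i=1}^m\varphi(\bar d^i)
\qquad(\varphi\in\Gamma,\ \bar d^1,\dots,\bar d^m\in\dom\varphi).
\end{equation}
The set $\Pol^+(\Gamma)$ consists of the operations that have positive
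probability in some fractional polymorphism. An operation is \emph{idempotent}
if $f(d,\dots,d)=d$ for all $d$. It is \emph{cyclic} if it has arity at least
$2$ and is invariant under cyclic shifts of its arguments. We call $\Gamma$
\emph{cyclic} if it has a fractional polymorphism supported on cyclic
operations. A \emph{clone} is a set of operations that contains the projections
and is closed under composition. We use the following three results.

\begin{theorem}[\cite{Taylor,BJ,BK}]\label{thm:algebra}
Let $\mathcal C$ be a clone of idempotent operations on a finite set $E$. Either
$\mathcal C$ contains a cyclic operation of every prime arity $q>|E|$, or it
contains no cyclic operation. In the latter case there are a
$\mathcal C$-invariant set $B\subseteq E$ and a surjection
$\chi\colon B\to\{0,1\}$ such that every $f\in\mathcal C$ has a coordinate $i$
with $\chi(f(d_1,\dots,d_n))=\chi(d_i)$ for all $d_1,\dots,d_n\in B$.
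\end{theorem}

\begin{theorem}[\cite{BJK,BK,Bulatov,Zhuk}]\label{thm:csp}
Let $\mathbb A$ be a finite relational structure on a set $A$, and let $q>|A|$
be prime. If $\mathbb A$ has a cyclic polymorphism, then
$\CSP(\mathbb A)\in\PP$. If it has no cyclic polymorphism of arity $q$, then
$\CSP(\mathbb A)$ is $\NP$-complete.
\end{theorem}

\begin{theorem}[{\cite[Section~3]{KKR}}]\label{thm:kkr}
If $\Gamma$ is cyclic, then $\lp(I)=\opt(I)$ for every feasible
$\Gamma$-instance $I$.
\end{theorem}

Instances in \cite{KKR} are unweighted. This makes no difference to
Theorem~\ref{thm:kkr}: a positive weight is a repetition, and a weight $0$ is a
use of $\dom\varphi$, which inherits the fractional polymorphisms of $\varphi$.

\paragraph{Lifted languages.}
The instance $W_m(\Gamma)$ has variable set $D^m$. For every $\varphi\in\Gamma$
and every matrix with $m$ rows from $\dom\varphi$, it applies $\varphi$ to the
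columns of that matrix. Its solutions are exactly the $m$-ary polymorphisms. We
specify its weights later. The next construction comes from \cite{KRT}, and its
pruned form from \cite{KKR}.

\begin{definition}
Let $J$ be a feasible $\Gamma$-instance, and choose a set $A_v\subseteq D$ for
each variable $v$. The \emph{lift} of $\Gamma$ over $J$ is a language on the
union of the \emph{blocks} $\{v\}\times A_v$. It contains each block as a unary
relation. For each constraint $(w,\varphi,\bar v)$ of $J$ it also contains the
function
\[
\varphi_{\bar v}\big((v_1,d_1),\dots,(v_r,d_r)\big)=\varphi(d_1,\dots,d_r),
\]
which is $\infty$ on all tuples not of this form. The lift is \emph{full} if
$A_v=D$ for all $v$, and \emph{pruned} if $A_v=D_v(J)$ for all $v$. We write
$\Gf$ for the full lift over $W_1(\Gamma)$, and $\Gp$ for the pruned lift over
$W_3(\Gamma)$.
\end{definition}

In a feasible instance of a lift, each variable that occurs in a constraint is
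confined to one block.

\paragraph{Complexity classes.}
We assume $\PP\ne\NP$, since otherwise all our problems are polynomial. The
classes $\FPone$, $\FPlog$, $\FPpar$ and $\FPNP$ consist of the functions
computable in polynomial time with, respectively, one query, $O(\log n)$
queries, nonadaptive queries, and unrestricted queries to an $\NP$ oracle.
Completeness of functions refers to \emph{metric reductions}: $f$ reduces to $g$
if $f(x)=T_2(x,g(T_1(x)))$ with $T_1,T_2\in\FP$. For functions in $\OptP$,
being $\OptP$-complete is the same as being $\FPNP$-complete \cite{Krentel}.

Completeness of decision problems refers to many-one reductions. We write
$\DELTA=\PP^{\NP}$ and $\THETA=\PP^{\NP[\log]}=\PP^{\NP}_\parallel$ \cite{BH}.
The class $\DP$ consists of the intersections of an $\NP$ set with a $\coNP$
set. Deciding whether one formula is satisfiable and another is not is
$\DP$-complete \cite{PY}.

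For a satisfiable formula $\psi(x_1,\dots,x_n)$, let $\lex(\psi)$ be the minimum
of $\sum_i2^{n-i}x_i$ over its models. Computing $\lex(\psi)$ is
$\FPNP$-complete, and deciding whether it is odd is $\DELTA$-complete
\cite{Krentel}. (Satisfiability can be ensured by a disjunction with a new first
variable.) Computing the clique number of a graph is $\FPlog$-complete
\cite{Krentel}, and deciding whether it is odd is $\THETA$-complete
\cite{Wagner}.

\section{\Optimum}

We study the following problem for a fixed language $\Gamma$.

\problem{$\Optimum(\Gamma)$}{A $\Gamma$-instance $I$ with weights in binary.}
{Output}{$\opt(I)$.}

\noindent
The version with weights in unary is denoted by $\Unary(\Gamma)$. We also
consider two decision problems, both with binary weights.

\problem{$\Residue(\Gamma)$}{A $\Gamma$-instance $I$ and integers $k\ge1$ and $r$.}
{Question}{Is $\opt(I)$ finite and congruent to $r$ modulo $k$?}

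\problem{$\Exact(\Gamma)$}{A $\Gamma$-instance $I$ and an integer $k$.}
{Question}{Is $\opt(I)=k$?}

\noindent
The known classification separates two cases.

\begin{theorem}[\cite{KO,KKR,Bulatov,Zhuk}]
If $\Gamma$ is cyclic, then $\Optimum(\Gamma)\in\FP$. Otherwise it is
$\NP$-hard.
\end{theorem}

We refine it to a complete classification.

\begin{theorem}\label{thm:main}
Every language $\Gamma$ on a finite domain falls into exactly one of the
following cases, and it is decidable which one.
\begin{enumerate}
\item $\Gp$ and $\Gf$ are cyclic, and $\CSP(\Feas(\Gamma))\in\PP$.
\item $\Gp$ and $\Gf$ are cyclic, and $\CSP(\Feas(\Gamma))$ is $\NP$-complete.
\item $\Gp$ is cyclic and $\Gf$ is not.
\item $\Gp$ is not cyclic.
\end{enumerate}
In case~1 the four problems are solvable in polynomial time. In the other cases
they are complete for the following classes.
\begin{center}
\renewcommand{\arraystretch}{1.35}
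\begin{tabular}{ccccc}
\hline
Case & $\Optimum(\Gamma)$ & $\Unary(\Gamma)$ & $\Residue(\Gamma)$ & $\Exact(\Gamma)$\\
\hline
2 & $\FPone$ & $\FPone$ & $\NP$ & $\NP$\\
3 & $\FPpar$ & $\FPlog$ & $\THETA$ & $\DP$\\
4 & $\FPNP$ & $\FPlog$ & $\DELTA$ & $\DP$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The two function columns do not depend on allowing the weight $0$. Let $M$
exceed the sum, over all constraints, of their largest finite values. Replacing
each weight $w$ by $Mw+1$ gives an instance $I'$ with positive weights, and
$\opt(I)=\lfloor\opt(I')/M\rfloor$.

Minimum cut is in case~1, a set of relations with an $\NP$-complete CSP is in
case~2, and Max-Cut is in case~4. Case~3 is less familiar. Its languages are
$\NP$-hard even on feasible instances with small weights. Yet they are not
$\OptP$-complete unless $\THETA=\DELTA$.

\begin{example}
Let $D=\{0,1,*\}$, and call a variable \emph{active} if its value is not $*$.
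Let $\Gamma$ contain the relation $R=\{100,010,001,{*}{*}{*}\}$, the relation
``if $x$ is active then so is $y$'', the unary function $u$ that is $1$ on $*$
and $0$ elsewhere, and the function $1-u$. Every instance is feasible. Using $R$
and $u$, deciding whether $\opt(I)=0$ is as hard as 1-in-3-SAT, which excludes
cases~1 and~2.

Take a solution of the linear program, and keep the variables that are active
with probability at least $\theta$, for a uniform $\theta\in(0,1]$. This set is
closed under the implications. It is also a union of $R$-connected components,
each of which is active in some solution. It is therefore the active set of a
solution, and the expected cost equals the value of the program. Hence
$\lp(I)=\opt(I)$ for all $I$, and Theorem~\ref{thm:border} below places $\Gamma$
in case~3.
\end{example}

\section{Technical tools}

\subsection{Method of proof}

The hardness proofs start from $W_m(\Gamma)$. With suitable weights, its optimal
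solutions form the valued counterpart of a weak base. The next three lemmas are
essentially known \cite{KO,KKR,TZ2}. We include proofs because we need them for
languages that are not cores.

\begin{lemma}\label{lem:weak}
An operation is in $\Pol^+(\Gamma)$ if and only if it preserves $\Opt(I)$ for
every $\Gamma$-instance $I$. In particular, $\Pol^+(\Gamma)$ is a clone.
Moreover, $W_m(\Gamma)$ can be weighted so that its optimal solutions are
exactly the $m$-ary members of $\Pol^+(\Gamma)$.
\end{lemma}

\begin{proof}
Apply a fractional polymorphism to optimal solutions. By \eqref{eq:fpol} the
expected cost is at most $\opt(I)$, so every operation in its support returns an
optimal solution. Conversely, an operation that preserves all sets $\Opt(I)$ is
a polymorphism, since all weights may be $0$.

Let $f$ be an $m$-ary polymorphism outside $\Pol^+(\Gamma)$. The inequalities
\eqref{eq:fpol} are indexed by the constraints $\gamma$ of $W_m(\Gamma)$. They
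have the form $\sum_g\omega(g)\Delta_\gamma(g)\le0$, where $\Delta_\gamma(g)$ is
the value of $\gamma$ at $g$ minus its average value at the projections. They
are satisfied by the uniform distribution on projections, and the maximum of
$\omega(f)$ subject to them is $0$. By duality there are rationals
$y_\gamma\ge0$ such that $\sum_\gamma y_\gamma\Delta_\gamma(g)$ is at least $0$
for every polymorphism $g$, and at least $1$ for $g=f$.

Scale the $y_\gamma$ to integers and use them as weights. Then all projections
are optimal and $f$ is not. Since $f$ applied to the projections is $f$ itself,
$f$ fails to preserve the optimal solutions. For the same reason, every $m$-ary
member of $\Pol^+(\Gamma)$ is optimal. The sum of these weightings over all $f$
proves the last claim.
\end{proof}

From now on $W_m(\Gamma)$ carries these weights. Choose a unary
$e\in\Pol^+(\Gamma)$ whose image $E$ is as small as possible. Replacing $e$ by a
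power, we may assume that it is the identity on $E$. The restriction $\Gamma_E$
of $\Gamma$ to $E$ is the \emph{core} of $\Gamma$.

\begin{lemma}\label{lem:core}
Every instance has the same optimum over $\Gamma_E$ as over $\Gamma$, and the
unary members of $\Pol^+(\Gamma_E)$ form a group of permutations. For a prime
$q>|D|$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Gamma$ is cyclic.
\item[(b)] $\Pol^+(\Gamma)$ contains a cyclic operation.
\item[(c)] $\Pol^+(\Gamma_E)$ contains an idempotent cyclic operation.
\item[(d)] $\Gamma$ has a $q$-ary fractional polymorphism supported on cyclic
operations.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $e$ sends optimal solutions to optimal solutions with values in $E$, so
the optima agree. By Lemma~\ref{lem:weak}, $f\mapsto e\circ f|_E$ maps
$\Pol^+(\Gamma)$ into $\Pol^+(\Gamma_E)$, and
$f\mapsto f(e(\cdot),\dots,e(\cdot))$ maps $\Pol^+(\Gamma_E)$ into
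$\Pol^+(\Gamma)$. Both maps preserve cyclicity. By the second map and the
minimality of $E$, unary members of $\Pol^+(\Gamma_E)$ are injective, so they
form a group.

Clearly (d) implies (a), and (a) implies (b). Given (b), transfer the operation
to $E$ and compose it with the inverse of its diagonal to get (c). Given (c),
Theorem~\ref{thm:algebra} and the second map give a $q$-ary cyclic
$f_0\in\Pol^+(\Gamma)$. Let $\omega$ be a fractional polymorphism with
$\omega(f_0)>0$. Let $\mu$ be a $q$-ary fractional polymorphism that minimizes
the probability $\varepsilon$ of noncyclic operations.

Draw $f\sim\omega$ and $g\sim\mu$ independently, and form $f(g_1,\dots,g_q)$,
where the $g_i$ are the cyclic shifts of $g$. Applying \eqref{eq:fpol} twice
shows that this defines a fractional polymorphism. The result is cyclic whenever
$g$ is cyclic or $f=f_0$. Hence $\varepsilon\le(1-\omega(f_0))\varepsilon$, so
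$\varepsilon=0$, which is (d).
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\Gamma$ be cyclic. Given a feasible instance with binary weights, one can
compute in polynomial time the optimum, and the value of every constraint under
some optimal solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:core} we may work in $\Gamma_E$, which is cyclic and has an
idempotent cyclic polymorphism. That operation also preserves the one-element
unary relations. So the sets $D_v(I)$ are computable in polynomial time by
Theorem~\ref{thm:csp}, and Theorem~\ref{thm:kkr} gives the optimum.

For the second claim, let $M\ge2$ exceed all finite values in $\Gamma$. Number
the constraints $1,\dots,n$, and replace the $i$-th weight $w_i$ by
$M^nw_i+M^{i-1}$. The $n$ lowest digits of the new optimum in base $M$ are the
required values.
\end{proof}

\subsection{Specific hardness results}

Our graphs may have loops and parallel edges, and their edges have positive
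integer weights. We write $w(H)$ for the total weight of a graph $H$, and
$\uncut(H)$ for the least weight of the monochromatic edges in a $2$-coloring of
$H$. The first lemma is the usual reduction to Max-Cut, with weights added.

\begin{lemma}\label{lem:uncut}
From a satisfiable formula $\psi$ one can compute in polynomial time a graph $H$
and an even integer $k$ such that $\uncut(H)=k+\lex(\psi)$.
\end{lemma}

\begin{proof}
Let $\psi$ have variables $x_1,\dots,x_n$, where $n\ge1$. Write it as a 3-CNF
with existentially quantified auxiliary variables, and introduce a variable $z$
that stands for $0$. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the
not-all-equal constraints on $(\ell_1,\ell_2,u)$ and $(\neg u,\ell_3,z)$, with
$u$ new. Let $t$ be the number of these constraints.

The vertices of $H$ are the literals. Complementary literals are joined by an
edge, and each constraint gives a triangle. All these edges have weight $2^n$.
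We also join $\neg x_i$ to $z$ by an edge of weight $2^{n-i}$.

We may assume that $z$ has color $0$. A coloring pays exactly $t2^n$ on the
heavy edges if it is a consistent assignment that satisfies all constraints, and
at least $(t+1)2^n$ otherwise. In the first case it pays
$\sum_i2^{n-i}x_i<2^n$ on the light edges. So we can take $k=t2^n$.
\end{proof}

The second lemma concerns a promise problem. Fix a finite relational structure
$\mathbb A$ on $A$, and sets $S\subseteq S'\subseteq A^k$.

\problem{$\Pi(\mathbb A,S,S')$}{An instance $K$ of $\CSP(\mathbb A)$ and a
$k$-tuple $\bar x$ of variables, such that some solution maps $\bar x$ into
$S'$.}{Question}{Does some solution map $\bar x$ into $S$?}

\noindent
We remove the promise with an exponential structure, as Guzm\'an-Pro and Martin
\cite{GM} do for restricted CSPs. In addition we have to handle the single
distinguished tuple, and to control which values it can take.

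\begin{lemma}\label{lem:pointed}
Suppose that $\Pi(\mathbb A,S,S')$ is not solvable in polynomial time. Then
there are a tuple $\bar b\in S'\setminus S$, a set $S_*\subseteq A^k$ that meets
$S$, and a polynomial-time map from formulas $\psi$ to triples $(K,\bar x,s)$
with the following properties. The assignment $s$ is a solution of $K$, and
$s(\bar x)=\bar b$. The set of values of $\bar x$ in solutions of $K$ is $S_*$
if $\psi$ is satisfiable, and is disjoint from $S$ otherwise.
\end{lemma}

\begin{proof}
For $\bar a,\bar b\in A^k$ we define a structure $\mathbb T_{\bar a,\bar b}$ on
the set of maps $F\colon A\to A$. A tuple $(F_1,\dots,F_r)$ belongs to its
relation $R$ if $(F_1(d_1),\dots,F_r(d_r))\in R^{\mathbb A}$ for all
$\bar d\in R^{\mathbb A}$. It also has unary relations $U_i=\{F:F(b_i)=a_i\}$
for $i=1,\dots,k$. We view instances as structures and write $\to$ for the
existence of a homomorphism.

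Given $(K,\bar x)$, let $K'$ be $K$ with the constraints $U_i(x_i)$ added. If a
solution of $K$ maps $\bar x$ to $\bar a$, then constant maps show that
$K'\to\mathbb T_{\bar a,\bar b}$ for every $\bar b$. Conversely, suppose that a
solution $h$ maps $\bar x$ to $\bar b$, and that $v\mapsto F_v$ is a
homomorphism from $K'$ to $\mathbb T_{\bar a,\bar b}$. Then
$v\mapsto F_v(h(v))$ is a solution that maps $\bar x$ to $\bar a$. Under the
promise, the answer is therefore positive if and only if for every
$\bar b\in S'$ there is $\bar a\in S$ with $K'\to\mathbb T_{\bar a,\bar b}$.

For fixed $\bar b$, it suffices to try the structures
$\mathbb T_{\bar a,\bar b}$ that are maximal under $\to$ among those with
$\bar a\in S$. Their CSPs cannot all be in $\PP$. By Theorem~\ref{thm:csp} there
are $\bar b\in S'$ and a maximal $\mathbb T=\mathbb T_{\bar a,\bar b}$ whose CSP
is $\NP$-complete.

Reduce $\psi$ to an instance $M$ of $\CSP(\mathbb T)$, and let $M'$ be the
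disjoint union of $M$ and $\mathbb T$. The variables of $K$ are $x_1,\dots,x_k$
and the pairs $(v,d)$, with $v$ a variable of $M'$ and $d\in A$. For each
constraint $R(\bar v)$ of $M'$ in the signature of $\mathbb A$, and each
$\bar d\in R^{\mathbb A}$, impose $R((v_1,d_1),\dots,(v_r,d_r))$. For each
constraint $U_i(v)$, identify $(v,b_i)$ with $x_i$. Then $s(v,d)=d$ and
$s(x_i)=b_i$ define a solution. By construction, some solution maps $\bar x$ to
$\bar a'$ if and only if $M'\to\mathbb T_{\bar a',\bar b}$.

If $M\to\mathbb T$, this holds exactly for the tuples in
$S_*=\{\bar a':\mathbb T\to\mathbb T_{\bar a',\bar b}\}$, and $\bar a\in S_*$.
Conversely, suppose that it holds for some $\bar a'\in S$. Then
$\mathbb T\to\mathbb T_{\bar a',\bar b}$, so
$\mathbb T_{\bar a',\bar b}\to\mathbb T$ by maximality, and hence
$M\to\mathbb T$. Finally, $\bar b\notin S$ because unsatisfiable formulas exist.
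\end{proof}

\section{Proof of the main theorem}

We first separate case~4 from the others, using pruned lifts. We then separate
case~3 from cases~1 and~2, using the full lift.

Let $G$ be an instance with distinct distinguished variables $\bar p,x,y$. For a
graph $H$, the instance $G[H]$ has one copy of $wG$ for each edge of weight $w$.
In that copy, $x$ and $y$ are identified with the ends of the edge. All copies
share $\bar p$ and are otherwise disjoint.

\begin{definition}
The instance $G$ is a \emph{cut gadget} if there are integers $c\ge0$ and
$\delta\ge1$, a tuple $\bar d$, and values $a\ne b$ such that:
\begin{enumerate}
\item[(G1)] For all $\alpha,\beta\in\{a,b\}$, there is a solution of $G$ that
maps $(\bar p,x,y)$ to $(\bar d,\alpha,\beta)$. Its cost is at most $c$ if
$\alpha\ne\beta$, and at most $c+\delta$ if $\alpha=\beta$.
\item[(G2)] $\opt(G[H])\ge c\,w(H)+\delta\uncut(H)$ for every graph $H$.
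\end{enumerate}
\end{definition}

\noindent
The two conditions together give
\begin{equation}\label{eq:cut}
\opt(G[H])=c\,w(H)+\delta\uncut(H).
\end{equation}

The next lemma is the main step. A noncyclic language simulates hard Boolean
relations, but in general the two truth values cannot be given different finite
costs. In a pruned lift they can, because every value extends to a solution of
the underlying instance. Extracting such a unary cost from a core is an idea
from the finite-valued case \cite{HKP,TZ}. As in \cite{COS}, the hard relation
is the ternary XOR, and the constants are simulated by heavily weighted global
variables.

\begin{lemma}\label{lem:gadget}
If the pruned lift of $\Gamma$ over some feasible instance $J$ is not cyclic,
then some $\Gamma$-instance is a cut gadget.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be this lift, and let $\Lambda$ be its core, with domain $E$ and
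retraction $e$. Let $\mathcal C$ be the clone of idempotent members of
$\Pol^+(\Lambda)$. By Lemma~\ref{lem:core} it contains no cyclic operation. Take
$B\subseteq E$ and $\chi$ as in Theorem~\ref{thm:algebra}, with $B$ minimal
under inclusion. Then $\chi$ is constant on every proper $\mathcal C$-invariant
subset of $B$. Fix $a,b\in B$ with $\chi(a)=0$ and $\chi(b)=1$.

\paragraph{\normalfont 1. The set $B$ lies in one block.}
Fix a linear order on $E$. Let $f(d,d')=d$ if $d$ and $d'$ lie in the same
block, and $f(d,d')=\min(d,d')$ otherwise. Applied to two solutions of an
instance, $f$ returns the first one on all constrained variables. So
$f\in\mathcal C$ by Lemma~\ref{lem:weak}. If $\chi(d)\ne\chi(d')$, then
$f(d,d')\ne f(d',d)$ by the choice of $\chi$, so $d$ and $d'$ lie in the same
block. As $\chi$ is surjective, the claim follows.

\paragraph{\normalfont 2. A finite cost separates the two classes of $\chi$.}
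Let $U=W_1(\Lambda)$, with variables $u_d$ for $d\in E$, and let $c_1=\opt(U)$.
Let $c_1+h(d)$ be the least cost of an assignment to $U$ with $u_a=d$ and
$u_b=b$. The identity map shows that $h(a)=0$. All optimal solutions of $U$ are
permutations, so $h(b)>0$.

We claim that $h(b)<\infty$. Write $b=(v,d_0)$. Since the lift is pruned, $J$
has a solution $s$ with $s(v)=d_0$. The map $(v',d')\mapsto(v',s(v'))$ is a
polymorphism of $\Lambda_0$. Composing it with $e$ gives a polymorphism of
$\Lambda$ that sends the whole block of $b$ to $b$. By Step~1 this is a solution
of $U$ with $u_a=u_b=b$, which proves the claim.

The set $\{d\in B:h(d)=0\}$ is $\mathcal C$-invariant, because the members of
$\mathcal C$ preserve $\Opt(U)$ and fix $b$. It contains $a$ but not $b$. By the
minimality of $B$, $\chi$ is $0$ on this set. Hence
\[
\delta=\min\{h(d):d\in B,\ \chi(d)=1\}
\]
is a positive integer. Let $b'$ attain this minimum.

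\paragraph{\normalfont 3. A cut gadget for $\Lambda$.}
The relation
\[
\rho=\{(d_1,d_2,d_3)\in B^3:\chi(d_1)\oplus\chi(d_2)\oplus\chi(d_3)=1\}
\]
is $\mathcal C$-invariant. List its $m$ tuples as the rows of a matrix. Let
$V=W_m(\Lambda)$ and $c_2=\opt(V)$. The three columns of the matrix are
variables of $V$, which we call $x,y,z$. For $d\in E$, let $p_d$ be the variable
$(d,\dots,d)$. All these variables are distinct, since $\rho$ contains
$(a,a,b)$, $(a,b,a)$ and $(b,a,a)$.

Let $G$ be $\delta V+U$, with $u_a$ identified with $z$ and $u_b$ identified
with $p_b$. Put $c=\delta c_2+c_1$ and $\bar p=(p_d)_{d\in E}$, and let
$\bar d=(d)_{d\in E}$.

For (G1), take the row $(\alpha,\beta,a)$ if $\alpha\ne\beta$, and the row
$(\alpha,\beta,b')$ if $\alpha=\beta$. The projection onto this row is an
optimal solution of $V$ that maps $\bar p$ to $\bar d$. It extends to $U$ at
cost $c_1$ in the first case, and $c_1+\delta$ in the second.

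For (G2), let $s$ be an optimal solution of $G[H]$. We measure the cost of each
copy of $G$ before multiplying by the edge weight. Every copy costs at least
$c$. It costs at least $c+\delta$ if $s$ is not optimal on its copy of $V$.

Suppose first that the map $d\mapsto s(p_d)$ is not in $\Pol^+(\Lambda)$. The
diagonal of an optimal solution of $V$ is in $\Pol^+(\Lambda)$, so $s$ is
optimal on no copy of $V$. The total cost is then at least $(c+\delta)w(H)$, and
(G2) holds.

Otherwise, by Lemma~\ref{lem:core}, this map is a permutation whose inverse is
in $\Pol^+(\Lambda)$. Applying the inverse to $s$, we may assume that
$s(\bar p)=\bar d$. Color each vertex $v$ of $H$ by $\chi(s(v))$ if $s(v)\in B$,
and by $0$ otherwise. Consider the copy of $G$ on a monochromatic edge, and
suppose that $s$ is optimal on its copy of $V$. Then $s$ restricts to an
operation in $\mathcal C$, so $(s(x),s(y),s(z))\in\rho$. This forces
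$\chi(s(z))=1$, and the copy of $U$ costs at least $c_1+\delta$. Thus every
monochromatic edge costs at least $c+\delta$, which proves (G2).

\paragraph{\normalfont 4. A cut gadget for $\Gamma$.}
By Lemma~\ref{lem:core}, $G$ remains a cut gadget when read as a
$\Lambda_0$-instance. Delete its unconstrained variables. Each remaining
variable is confined to one block. The distinguished variables remain, because
they occur in block constraints, and by Step~1 the variables $x$ and $y$ have
the same block.

Now drop the block constraints and replace each $\varphi_{\bar v}$ by $\varphi$.
For each variable $t$ with block $\{v\}\times D_v(J)$, add a new copy of $J$
with all weights $0$, and identify its variable $v$ with $t$. This copy costs
nothing and restricts $t$ to exactly $D_v(J)$. Both in $G$ and in $G[H]$, the
old variables therefore have the same solutions and costs as before, once the
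block names are erased. So (G1) and (G2) still hold.
\end{proof}

Lemma~\ref{lem:gadget} involves infinitely many lifts. The next lemma shows that
it is enough to examine one of them.

\begin{lemma}\label{lem:triangle}
If some $\Gamma$-instance is a cut gadget, then $\Gp$ is not cyclic, and some
feasible $\Gamma$-instance $I$ has $\lp(I)<\opt(I)$.
\end{lemma}

\begin{proof}
Let $I=G[H]$, where $H$ is the triangle on $\{1,2,3\}$ with unit weights. By
\eqref{eq:cut}, $\opt(I)=3c+\delta$. For $i=1,2,3$, let $s_i$ map $\bar p$ to
$\bar d$, the vertex $i$ to $a$, and the other two vertices to $b$. Extend $s_i$
to each copy of $G$ by (G1).

On the copy for the edge $\{i,j\}$, use the distributions obtained by choosing
$s_i$ or $s_j$ with probability $1/2$ each. They agree on the shared variables:
$\bar p$ always takes the value $\bar d$, and each vertex is uniform on
$\{a,b\}$. They use only values that occur in solutions, and each copy has
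expected cost at most $c$. Hence $\lp(I)\le3c<\opt(I)$.

For a variable $t$ of $I$, let $\tau(t)=(s_1(t),s_2(t),s_3(t))$. Since the $s_i$
are solutions, $\tau$ maps constraints of $I$ to constraints of $W_3(\Gamma)$.
Replacing each constraint $(w,\varphi,\bar t)$ by
$(w,\varphi_{\tau(\bar t)},\bar t)$ thus gives a $\Gp$-instance $I'$, and
$\opt(I')\ge\opt(I)$. The projections are solutions of $W_3(\Gamma)$, so each
map $t\mapsto(\tau(t),s_i(t))$ is a solution of $I'$. The same distributions now
show that $\lp(I')\le3c<\opt(I')$. By Theorem~\ref{thm:kkr}, $\Gp$ is not
cyclic.
\end{proof}

\begin{lemma}\label{lem:parallel}
If $\Gp$ is cyclic, then $\lp(I)=\opt(I)$ for every feasible $\Gamma$-instance
$I$, and $\Optimum(\Gamma)\in\FPpar$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:triangle} there is no cut gadget. By Lemma~\ref{lem:gadget},
the pruned lift over $I$ is then cyclic. Replace each constraint
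$(w,\varphi,\bar v)$ of $I$ by $(w,\varphi_{\bar v},\bar v)$, and confine each
variable to its own block. This gives an instance of that lift with the same
solutions, costs and linear program as $I$. So Theorem~\ref{thm:kkr} applies.

To compute $\opt(I)$, ask the oracle, for all $v$ and $d$ in parallel, whether
some solution maps $v$ to $d$. The answers determine feasibility and the sets
$D_v(I)$. Then solve the linear program.
\end{proof}

We turn to the full lift. Its instances correspond to $\Gamma$-instances that
come with a solution (see \cite{Takhanov} for this view of lifts). The next
lemma shows that the solution need not be known.

\begin{lemma}\label{lem:promise}
If $\Gf$ is cyclic, then $\opt(I)$ can be computed in polynomial time for every
feasible $\Gamma$-instance $I$ with binary weights.
\end{lemma}

\begin{proof}
For each constraint $\gamma=(w,\varphi,\bar v)$ of $I$, choose a distribution
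$\lambda_\gamma$ on $\dom\varphi$. We define a $\Gf$-instance $I_\lambda$ with
nonnegative real weights. Its variables are the pairs $(v,b)$ with $b\in D$, and
$(v,b)$ is confined to the block $\{b\}\times D$. For each $\gamma$ and each
$\bar b\in\dom\varphi$, it applies $\varphi_{\bar b}$ to
$((v_1,b_1),\dots,(v_r,b_r))$ with weight $w\lambda_\gamma(\bar b)$. Its set of
solutions does not depend on $\lambda$. We claim that
\[
\opt(I)=\max_\lambda\,\opt(I_\lambda).
\]

If $s$ is a solution of $I$, then $(v,b)\mapsto(b,s(v))$ is a solution of
$I_\lambda$ with the same cost. So $\opt(I_\lambda)\le\opt(I)$ for all
$\lambda$. Conversely, fix any solution $h$ of $I$, and let each
$\lambda_\gamma$ be concentrated on $h(\bar v)$. Restricting a solution of
$I_\lambda$ to the variables $(v,h(v))$ then gives a solution of $I$ with the
same cost. This proves the claim.

The maximum is the value of a linear program in $\lambda$ and one more variable
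$\zeta\ge0$. It maximizes $\zeta$ subject to $\zeta$ being at most the cost of
$\sigma$ in $I_\lambda$, for every solution $\sigma$. Each of these inequalities
has polynomial size. For rational $\lambda$ we can clear denominators, and
Lemma~\ref{lem:poly} then finds a violated inequality if there is one. The
ellipsoid method \cite{GLS} therefore solves the program in polynomial time.
\end{proof}

If $\Gf$ is not cyclic, we want to encode the answers to many queries in one
sum. For this the optimum has to be known exactly for negative answers as well
as for positive ones.

\begin{lemma}\label{lem:switch}
If $\Gf$ is not cyclic, then there are an integer $\delta\ge1$ and a
polynomial-time map from formulas $\psi$ to triples $(I_\psi,s_\psi,c_\psi)$ as
follows. The $\Gamma$-instance $I_\psi$ has weights bounded by a constant,
$s_\psi$ is a solution of cost $c_\psi+\delta$, and
\[
\opt(I_\psi)=
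\begin{cases}
c_\psi&\text{if $\psi$ is satisfiable,}\\
c_\psi+\delta&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $A=D\times D$, let $q>|A|$ be prime, and let $W=W_q(\Gf)$. View the cost of
an assignment to $W$ as a function $g$ of arity $|A|^q$, with finite values
$t_0<\dots<t_n$. Put $S_j=\{\bar a:g(\bar a)\le t_j\}$, $R=S_0$ and $F=S_n$, and
let $\mathbb A=(A;R,F)$.

The tuples of $R$ are the $q$-ary members of $\Pol^+(\Gf)$. A $q$-ary
polymorphism of $R$, applied to the projections, returns itself, and so belongs
to $\Pol^+(\Gf)$. By Lemma~\ref{lem:core} it is not cyclic. Hence $\CSP(A;R)$ is
$\NP$-complete by Theorem~\ref{thm:csp}.

Suppose that all problems $\Pi(\mathbb A,S_{j-1},S_j)$, for $1\le j\le n$, are
solvable in polynomial time. Consider an instance
$R(\bar x_1),\dots,R(\bar x_\ell)$ of $\CSP(A;R)$. Let $K_i$ be obtained from it
by replacing $R$ with $F$ in all but the first $i$ constraints. To decide $K_0$,
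expand each $F$ into a copy of $W$. The result is feasible if and only if no
variable is confined to two different blocks, because we can then give the value
$(b,b)$ to every variable with block $\{b\}\times D$.

If $K_{i-1}$ is satisfiable, run the algorithms for $j=n,n-1,\dots,1$ on
$(K_{i-1},\bar x_i)$, stopping at the first negative answer. The first promise
holds, and each positive answer establishes the next promise. All answers are
positive if and only if $K_i$ is satisfiable. So we can decide $K_\ell$ in
polynomial time, which contradicts $\PP\ne\NP$.

Hence Lemma~\ref{lem:pointed} applies to $\Pi(\mathbb A,S_{j-1},S_j)$ for some
$j$. It gives $\bar b$, $S_*$, and a triple $(K,\bar x,s)$ for each $\psi$. We
have $g(\bar b)=t_j$, and the minimum $t_*$ of $g$ on $S_*$ is smaller than
$t_j$. The minimum of $g(\bar x)$ over the solutions of $K$ is $t_*$ if $\psi$
is satisfiable, and $t_j$ otherwise.

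Let $N=t_n-t_0+1$, and let $\ell'$ be the number of $R$-constraints in $K$.
Replace each $R$-constraint by a copy of $NW$ and each $F$-constraint by a copy
of $0W$. Add one copy of $W$ on $\bar x$. An assignment that satisfies $K$ costs
$\ell'Nt_0+g(\bar x)$. Any other assignment costs at least $\ell'Nt_0+N+t_0$,
which is more than the cost of $s$. So this $\Gf$-instance and $s$ have the
required properties, with $c_\psi=\ell'Nt_0+t_*$ and $\delta=t_j-t_*$. Since the
instance is feasible and the lift is full, erasing the block names gives a
$\Gamma$-instance with the same costs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The languages $\Gp$ and $\Gf$ are computable from $\Gamma$. By
Lemma~\ref{lem:core}(d), whether they are cyclic is decided by linear
programming. Theorem~\ref{thm:csp} then distinguishes cases~1 and~2.

For every $\Gamma$, binary search shows that $\Optimum(\Gamma)\in\FPNP$,
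$\Unary(\Gamma)\in\FPlog$ and $\Residue(\Gamma)\in\DELTA$. Also
$\Exact(\Gamma)\in\DP$, since it asks whether $\opt(I)\le k$ and
$\opt(I)>k-1$.

\emph{Cases 1 and 2.} By Lemma~\ref{lem:promise}, one feasibility test followed
by a polynomial-time computation gives the optimum. This proves case~1 and the
upper bounds of case~2. For the lower bounds, give weight $0$ to all constraints
of an instance of $\CSP(\Feas(\Gamma))$. The optimum is then $0$ if the instance
is satisfiable, and $\infty$ otherwise.

\emph{Case 3.} By Lemma~\ref{lem:parallel}, $\Optimum(\Gamma)\in\FPpar$, and so
$\Residue(\Gamma)\in\THETA$. For hardness we add up instances from
Lemma~\ref{lem:switch}, in the manner of Wagner \cite{Wagner}.
\begin{itemize}
\item Given queries $\psi_1,\dots,\psi_n$, the optimum of
$\sum_j2^jI_{\psi_j}$ determines all their answers. So $\Optimum(\Gamma)$ is
$\FPpar$-hard.
\item Given a graph on $n$ vertices with clique number $\kappa$, let $\psi_j$
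express that it has a clique of size $j$, for $1\le j\le n$. The optimum of
$\sum_jI_{\psi_j}$ is $\sum_jc_{\psi_j}+\delta(n-\kappa)$. This determines
$\kappa$, and its residue modulo $2\delta$ determines the parity of $\kappa$. So
$\Unary(\Gamma)$ is $\FPlog$-hard and $\Residue(\Gamma)$ is $\THETA$-hard.
\item The optimum of $I_\psi+2I_{\psi'}$ is $c_\psi+2c_{\psi'}+2\delta$ if and
only if $\psi$ is satisfiable and $\psi'$ is not. So $\Exact(\Gamma)$ is
$\DP$-hard.
\end{itemize}

\emph{Case 4.} Lemma~\ref{lem:gadget}, with $J=W_3(\Gamma)$, gives a cut gadget
$G$. By Lemma~\ref{lem:uncut} and \eqref{eq:cut},
\[
\opt(G[H])=c\,w(H)+\delta k+\delta\lex(\psi).
\]
So $\Optimum(\Gamma)$ is $\FPNP$-hard. Reading this value modulo $2\delta$ shows
that $\Residue(\Gamma)$ is $\DELTA$-hard. The instances $G[H]$ are feasible, so
Lemma~\ref{lem:promise} and $\PP\ne\NP$ imply that $\Gf$ is not cyclic. The
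reductions of case~3 to $\Unary(\Gamma)$ and $\Exact(\Gamma)$ therefore apply
here too.
\end{proof}

Lemmas~\ref{lem:gadget}, \ref{lem:triangle} and~\ref{lem:parallel} use no
complexity assumption. They let us restate the border of $\OptP$-completeness in
several equivalent forms.

\begin{theorem}\label{thm:border}
For every language $\Gamma$ the following are equivalent.
\begin{itemize}
\item $\Gp$ is cyclic.
\item Every pruned lift of $\Gamma$ is cyclic.
\item No $\Gamma$-instance is a cut gadget.
\item $\lp(I)=\opt(I)$ for every feasible $\Gamma$-instance $I$.
\end{itemize}
If they hold, then $\Optimum(\Gamma)\in\FPpar$. Otherwise $\Optimum(\Gamma)$ is
$\FPNP$-complete.
\end{theorem}

\section{Example of application}

Suppose that a heuristic has returned a solution, and we wish to know whether it
can be improved.

\problem{$\Check(\Gamma)$}{A $\Gamma$-instance $I$ and a solution $s$ of $I$.}
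{Question}{Is $s$ optimal?}

\noindent
The known dichotomy does not settle this problem. For example, it is trivial for
every set of relations, however hard their CSP is.

\begin{theorem}
If $\Gf$ is cyclic, then $\Check(\Gamma)\in\PP$. Otherwise it is
$\coNP$-complete, even with weights bounded by a constant.
\end{theorem}

\begin{proof}
The instance is feasible, so the first claim follows from
Lemma~\ref{lem:promise}. A cheaper solution certifies a negative answer, so the
problem is always in $\coNP$. In Lemma~\ref{lem:switch}, the solution $s_\psi$
is optimal if and only if $\psi$ is unsatisfiable.
\end{proof}

In many applications the hard constraints are easy on their own, and all the
difficulty comes from the costs. Then the two intermediate cases disappear.

\begin{corollary}
Suppose that $\Feas(\Gamma)$, together with all one-element unary relations, has
a CSP in $\PP$. Then $\Optimum(\Gamma)$ is in $\FP$ or is $\FPNP$-complete.
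\end{corollary}

\begin{proof}
The oracle queries in Lemma~\ref{lem:parallel} can be answered in polynomial
time. Now apply Theorem~\ref{thm:border}.
\end{proof}

This covers arbitrary finite costs combined with Horn clauses, with 2-clauses,
or with linear equations over a finite abelian group. The special case without
hard constraints already follows from \cite{TZ}.

\section{Conclusion}

We have classified the complexity of the optimum for all finite valued
constraint languages over finite domains. It is in $\FP$, or it is complete for
$\FPone$, $\FPpar$ or $\FPNP$, and two languages computed from $\Gamma$,
together with its feasibility problem, determine the case. Within this
framework, the theorem says exactly when the normal behavior described in
\cite{GKR} occurs and what the exceptions are. It also shows that the algorithm
of \cite{KKR}, once given an oracle for feasibility, is exact on every language
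that does not simulate Max-Cut.

Our results concern the optimal value. We have not classified the problem of
producing an optimal solution, where adaptive queries may be needed even when
all costs are zero. Our decision procedure is also far from efficient, and the
complexity of recognizing the four cases remains open.

\begin{thebibliography}{99}
\small

\bibitem{BK} L.~Barto and M.~Kozik. Absorbing subalgebras, cyclic terms, and the
constraint satisfaction problem. \emph{Log. Methods Comput. Sci.} 8(1), 2012.

\bibitem{Bulatov} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In
\emph{Proc. FOCS}, 2017.

\bibitem{BJ} A.~Bulatov and P.~Jeavons. Algebraic structures in combinatorial
problems. Technical Report MATH-AL-4-2001, TU Dresden, 2001.

\bibitem{BJK} A.~Bulatov, P.~Jeavons and A.~Krokhin. Classifying the complexity
of constraints using finite algebras. \emph{SIAM J. Comput.} 34(3), 2005.

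\bibitem{BH} S.~Buss and L.~Hay. On truth-table reducibility to SAT.
\emph{Inf. Comput.} 91(1), 1991.

\bibitem{COS} N.~Creignou, F.~Olive and J.~Schmidt. Complexity of reasoning with
cardinality minimality conditions. arXiv:2303.01571, 2023.

\bibitem{CPW} N.~Creignou, R.~Pichler and S.~Woltran. Do hard SAT-related
reasoning tasks become easier in the Krom fragment? \emph{Log. Methods Comput.
Sci.} 14(4), 2018.

\bibitem{GKR} W.~Gasarch, M.~Krentel and K.~Rappoport. OptP as the normal
behavior of NP-complete problems. \emph{Math. Systems Theory} 28(6), 1995.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric
Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{GM} S.~Guzm\'an-Pro and B.~Martin. Restricted CSPs and F-free digraph
algorithmics. arXiv:2502.17596, 2025.

\bibitem{HKP} A.~Huber, A.~Krokhin and R.~Powell. Skew bisubmodularity and
valued CSPs. \emph{SIAM J. Comput.} 43(3), 2014.

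\bibitem{KKR} V.~Kolmogorov, A.~Krokhin and M.~Rol\'inek. The complexity of
general-valued CSPs. \emph{SIAM J. Comput.} 46(3), 2017. arXiv:1502.07327.

\bibitem{KRT} V.~Kolmogorov, M.~Rol\'inek and R.~Takhanov. Effectiveness of
structural restrictions for hybrid CSPs. In \emph{Proc. ISAAC}, 2015.
arXiv:1504.07067.

\bibitem{KO} M.~Kozik and J.~Ochremiak. Algebraic properties of valued
constraint satisfaction problem. In \emph{Proc. ICALP}, 2015. arXiv:1403.0476.

\bibitem{Krentel} M.~Krentel. The complexity of optimization problems.
\emph{J. Comput. Syst. Sci.} 36(3), 1988.

\bibitem{PY} C.~Papadimitriou and M.~Yannakakis. The complexity of facets (and
some facets of complexity). \emph{J. Comput. Syst. Sci.} 28(2), 1984.

\bibitem{RV} S.~Reith and H.~Vollmer. The complexity of computing optimal
assignments of generalized propositional formulae. arXiv:cs/9809116, 1998.

\bibitem{SS} H.~Schnoor and I.~Schnoor. Partial polymorphisms and constraint
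satisfaction problems. In \emph{Complexity of Constraints}, LNCS 5250, 2008.

\bibitem{Takhanov} R.~Takhanov. On the induced problem for fixed-template CSPs.
arXiv:1708.08292, 2017.

\bibitem{Taylor} W.~Taylor. Varieties obeying homotopy laws. \emph{Canad. J.
Math.} 29(3), 1977.

\bibitem{TZ} J.~Thapper and S.~\v{Z}ivn\'y. The complexity of finite-valued
CSPs. \emph{J. ACM} 63(4), 2016.

\bibitem{TZ2} J.~Thapper and S.~\v{Z}ivn\'y. The power of Sherali--Adams
relaxations for general-valued CSPs. \emph{SIAM J. Comput.} 46(4), 2017.

\bibitem{Wagner} K.~Wagner. More complicated questions about maxima and minima,
and some closures of NP. \emph{Theor. Comput. Sci.} 51, 1987.

\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM}
67(5), 2020.

\end{thebibliography}
\end{document}
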